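\documentclass[a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{assump}[thm]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newtheorem*{nrem}{Notational Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bb}{\boldsymbol{b}}
\newcommand{\bx}{\boldsymbol{x}}
\newcommand{\by}{\boldsymbol{y}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\dist}{dist}
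\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}

\title[Edges of the Brown measure of free circular Brownian motion]
{A short proof of the edge dichotomy for the Brown measure of free circular Brownian motion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\bx$ be a circular element, $*$-free from an operator $\ba$. Erd\H{o}s and Ji showed that, under a mild condition on $\ba$, the density of the Brown measure of $\ba+\sqrt t\bx$ either jumps or vanishes quadratically at each edge point. We give a short, self-contained proof. The logarithmic potential is the maximum of a concave function of one variable, and the maximizer is the positive part of a real analytic function $\sigma$. The density is a combination of $\sigma$ and $|\nabla\sigma|^2$ with positive coefficients, so the theorem follows from Taylor's formula. The argument uses no subordination theory and no earlier result on this Brown measure.
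\end{abstract}

\maketitle

\section{Introduction}

An element $\bb$ of a von Neumann algebra $\cM$ with a faithful normal tracial state $\av{\cdot}$ has a natural substitute for an eigenvalue distribution. It is the probability measure
\begin{equation}\label{eq:Brown}
\rho_{\bb}=\frac1{4\pi}\Delta\av{\log|\bb-\cdot|^2}
\end{equation}
introduced by Brown \cite{Brown}, where the Laplacian is taken in the sense of distributions.

This note concerns the free circular Brownian motion $\ba+\sqrt t\bx$ started from a general $\ba\in\cM$. Its Brown measure lives on the closure of the set $\cD_t$ where $f(z)=\av{|\ba-z|^{-2}}$ exceeds $1/t$. Erd\H{o}s and Ji \cite{EJ} proved that if $\spec(\ba)\subset\cD_t$, then the density can behave in only two ways at a point $z\in\partial\cD_t$:
\begin{itemize}
\item[(a)] if $\nabla f(z)\ne0$, it drops to zero from a positive height;
\item[(b)] if $\nabla f(z)=0$, it vanishes quadratically, except possibly along one line.
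\end{itemize}
We reprove their result, with its explicit coefficients, as Theorem~\ref{thm:main}. The whole proof is contained in Sections~\ref{sec:prelim} and~\ref{sec:proof}. From free probability it needs only the basic properties of free cumulants.

\subsection{Previous works}
The density of $\rho_{\ba+\sqrt t\bx}$ was computed for normal $\ba$ by Bordenave, Caputo and Chafa\"i \cite{BCC}, and for Hermitian $\ba$ by Ho and Zhong \cite{HZ}, who used the PDE method of Driver, Hall and Kemp \cite{DHK}. For general $\ba$, Zhong \cite{Zhong} found the logarithmic potential and the density inside $\cD_t$ by subordination. Belinschi, Yin and Zhong \cite{BYZ} then proved absolute continuity on all of $\C$. The proof in \cite{EJ} builds on these last two papers.

Alt and Kr\"uger \cite{AK} later allowed a variance profile, for $\ba$ in a commutative algebra. They showed that the density continues analytically across the edge and classified its zeros. They also note that the classification holds for general $\ba$ when $\bx$ is a standard circular element. Sarapin \cite{Sarapin} derived the density by supersymmetric integration, and the function maximized in Proposition~\ref{prop:var} appears, in regularized form, in his saddle point analysis. Variational formulas for related potentials are proved in \cite{CBG,Kargin}.

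\subsection{Methods}
The proof in \cite{EJ} starts from operator-valued subordination and the resulting Dyson equation for a function $v(z,\eta)$ of $z$ and a regularization parameter $\eta$. It imports the continuity of $v$ at $\eta=0$, the density formula, and the absolute continuity theorem, which comes from a study of regularized Brown measures. It then estimates $v$ near the edge, where the equation is unstable and $v(\cdot,0)$ has a square root singularity, and expands the density in $v$.

We replace all of this by two steps. First, completing a square gives
\begin{equation}\label{eq:var_intro}
\av{\log|\ba+\sqrt t\bx-z|^2}=\sup_{s>0}\Big\{\av{\log(|\ba-z|^2+s)}-\frac st\Big\}.
\end{equation}
Thus $\eta$ is removed for each fixed $z$, before any derivative in $z$ is taken. Second, the function in braces is strictly concave in $s$, and at the edge it remains so for slightly negative $s$. Its critical point $\sigma(z)$ is therefore analytic across the edge, and the maximizer is $\max(\sigma,0)$. Since this is Lipschitz, the chain rule gives absolute continuity and the formula
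\[
\rho=\one_{\{\sigma\ge0\}}\big(A\sigma+B|\nabla\sigma|^2\big),\qquad A,B>0\ \text{analytic},
\]
at the same time. Cases (a) and (b) are the cases $\nabla\sigma\ne0$ and $\nabla\sigma=0$.

Several ingredients are borrowed. Lemma~\ref{lem:pde} is the Hamilton--Jacobi equation of \cite{HZ}, and we solve it by the textbook Hopf--Lax argument \cite[Section 3.3]{Evans}. Evaluated at the maximizer, \eqref{eq:var_intro} is Zhong's determinant formula, and inside $\cD_t$ our density is a rewriting of his, with $\sigma=v(\cdot,0)^2$. Continuation to negative $s$ is used by Hall and Ho \cite{HH} to locate spectra, and the analytic continuation of the density should be credited to \cite{AK}. What we contribute is the short route from the definition \eqref{eq:Brown} to the edge asymptotics.

\subsection{Organization}
Section~\ref{sec:result} states the theorem, and Section~\ref{sec:ex} contains two examples, which are not used in the proof. We establish \eqref{eq:var_intro} in Section~\ref{sec:prelim} and deduce the theorem in Section~\ref{sec:proof}.

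\begin{nrem}
We put $|\bb|^2=\bb\bb^*$ and $|\bb|_*^2=\bb^*\bb$. Gradients and Hessians refer to the identification $\C\cong\R^2$, whose scalar product is written $u\cdot u'$. Recall that $\Delta=4\partial_{\bar z}\partial_z$, and that $|\nabla g|^2=4\,\partial_zg\,\partial_{\bar z}g$ for real $g$. ``Analytic'' always means real analytic.
\end{nrem}

\section{Definitions and main results}\label{sec:result}

\begin{defn}
Fix $t>0$ and a $*$-free pair $\ba,\bx\in\cM$, with $\bx$ circular and $\av{\bx\bx^*}=1$. Set
\[
f(z)=\lim_{s\downarrow0}\av{(|\ba-z|^2+s)^{-1}}\in(0,\infty],\qquad
\cD_t=\{z\in\C:f(z)>1/t\}.
\]
\end{defn}

\begin{assump}\label{assump}
The spectrum of $\ba$ is contained in $\cD_t$.
\end{assump}

Under this assumption $f$ is analytic near $\partial\cD_t$ (see Section~\ref{sec:sigma}), and we let
\[
\cC_t=\{z\in\partial\cD_t:\nabla f(z)=0\}.
\]
For $z\in\partial\cD_t$ we abbreviate
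\[
\alpha=\av{|\ba-z|^{-4}},\qquad \beta=\av{|\ba-z|^{-2}|\ba-z|_*^{-2}}.
\]
We write $H$ for the Hessian of $f$ at $z$ and $P$ for the orthogonal projection onto $\ker H$. For $0<\kappa<1$ we put $\cS(z,\kappa)=\{u\in\C:|Pu|^2<(1-\kappa)|u|^2\}$.

\begin{thm}[Erd\H{o}s--Ji \cite{EJ}]\label{thm:main}
Under Assumption~\ref{assump}, the measure $\rho_{\ba+\sqrt t\bx}$ has a density $\rho$ with the following properties.
\begin{itemize}
\item[(i)] {\rm(Outside)} We have $\C\setminus\overline{\cD_t}=\{f<1/t\}$, and $\rho=0$ on this set.

\item[(ii)] {\rm(Bulk)} For every $\delta>0$ there is $c_0=c_0(\ba,t,\delta)>0$ such that $\rho(z)\ge c_0$ whenever $z\in\cD_t$ and $\dist(z,\partial\cD_t)>\delta$. If $\cC_t=\emptyset$, then $c_0$ can be taken independent of $\delta$.

\item[(iii)] {\rm(Sharp edge)} If $z\in\partial\cD_t\setminus\cC_t$, then
\begin{equation}\label{eq:sharp}
\rho(w)=\frac{|\nabla f(z)|^2}{4\pi\alpha}+O(|w-z|)\qquad\text{as }w\to z\text{ in }\overline{\cD_t}.
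\end{equation}
Hence $c_1\one_{\overline{\cD_t}}(w)\le\rho(w)\le C_1\one_{\overline{\cD_t}}(w)$ for $|w-z|<\delta_1$.

\item[(iv)] {\rm(Quadratic edge)} If $z\in\cC_t$, then $\Tr H>0$ and, with $u=w-z$,
\begin{equation}\label{eq:quad}
\rho(w)=\frac{\beta}{2\pi\alpha}\,u\cdot Hu+\frac{|Hu|^2}{4\pi\alpha}+O(|u|^3)\qquad\text{as }w\to z\text{ in }\overline{\cD_t}.
\end{equation}
Moreover, for every $\kappa\in(0,1)$,
\begin{align}
\rho(w)&\le C_2\,\one_{\overline{\cD_t}}(w)|u|^2&&\text{if }|u|<\delta_2,\label{eq:upper}\\
\rho(w)&\ge c_2\kappa\,\one_{\overline{\cD_t}}(w)|u|^2&&\text{if }|u|<\delta_2\sqrt\kappa\text{ and }u\in\cS(z,\kappa).\label{eq:lower}
\end{align}
If $z$ is an isolated point of $\cC_t$, then \eqref{eq:lower} extends to all $u\in\cS(z,\kappa)$ with $|u|<\delta_2$, after $c_2\kappa$ is replaced by some $c(\ba,z,\kappa)>0$.
\end{itemize}
The positive constants $c_j,C_j,\delta_j$ for $j=1,2$, and the implicit constants, depend only on $\ba$ and $z$. (These determine $t=1/f(z)$.)
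\end{thm}

\begin{rem}[Comparison with the statement in \cite{EJ}]
On the null set $\partial\cD_t$ we define $\rho$ as the limit from inside. If one sets $\rho=0$ there instead, all the bounds hold with $\one_{\cD_t}$ in place of $\one_{\overline{\cD_t}}$.

Read literally, the list of dependences that closes the theorem in \cite{EJ} makes $c_0$ independent of $\delta$ and the radius in \eqref{eq:lower} independent of $\kappa$. We prove both claims in all cases where they are true. The first fails when $\cC_t\neq\emptyset$, by \eqref{eq:upper}. The second fails when $z$ is not isolated in $\cC_t$; see Example~\ref{ex:circle} and Remark~\ref{rem:isolated}.
\end{rem}

\section{Examples}\label{sec:ex}

\begin{ex}
For $\ba=0$, the objects of Section~\ref{sec:proof} are $\sigma(z)=t-|z|^2$ and $R=R_*=1/t$. The two terms of \eqref{eq:density} are $(t-|z|^2)/(\pi t^2)$ and $|z|^2/(\pi t^2)$. Their sum $1/(\pi t)$ is the density of the circular law.
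\end{ex}

\begin{ex}\label{ex:circle}
Closed curves of critical points are known to occur \cite{AK}. For a concrete one, take $t=1/2$ and a normal $\ba$ whose law has mass $1/2$ at the origin and mass $1/2$ spread uniformly over the unit circle. Then $f=\infty$ on $\spec(\ba)$, and
\[
f(z)=\frac1{2|z|^2(1-|z|^2)}\ge2\qquad(0<|z|<1),
\]
with equality exactly on the circle $\Gamma=\{|z|^2=1/2\}$. Thus $\Gamma\subset\cC_t$, and $\ker H$ is the tangent direction of $\Gamma$. For distinct $z,z'\in\Gamma$, the chord $u=z'-z$ has normal component $|u|^2/\sqrt2$ at $z$. It therefore lies in the open set $\cS(z,\kappa)$ as soon as $|u|>\sqrt{2\kappa}$. Since $\rho(w)\to0$ as $w\to z'$, the order $\sqrt\kappa$ of the radius in \eqref{eq:lower} is optimal.
\end{ex}

\begin{rem}\label{rem:isolated}
For any $\ba$, the same reasoning shows that a radius independent of $\kappa$ forces all points of $\cC_t$ near $z$ into $z+\ker H$, which is at most a line. If they accumulated at $z$, then $f-1/t$ would vanish on the whole line, because $f$ is analytic near each point of the closed set $\{f=1/t\}$. This is impossible, as that set is bounded.
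\end{rem}

\section{Preliminaries}\label{sec:prelim}

In this section $\bb\in\cM$ is any element that is $*$-free from $\bx$. For $r\ge0$ and $\eta>0$ let
\[
F(r,\eta)=\av{\log(|\bb+\sqrt r\bx|^2+\eta^2)},\qquad
m(r,\eta)=\eta\av{(|\bb+\sqrt r\bx|^2+\eta^2)^{-1}}.
\]
Both are smooth functions of $(\sqrt r,\eta)$, and $0<\eta\, m(r,\eta)\le1$. Here and later we use the rule $\partial\av{\log Y}=\av{Y^{-1}\partial Y}$ for smooth families of positive invertible operators.

\subsection{Free probabilistic input}
We use three standard facts from \cite[Lecture 11]{NS}. The moment $\av{\by_1\cdots\by_n}$ is the sum, over non-crossing partitions of $\{1,\dots,n\}$, of the product of the multilinear free cumulants $k_j$ of the blocks. Mixed cumulants of free elements vanish. The only nonzero cumulants of $\bx,\bx^*$ are $k_2(\bx,\bx^*)=k_2(\bx^*,\bx)=1$.

\begin{lem}\label{lem:pde}
For $r,\eta>0$ we have $\partial_\eta F=2m$ and $\partial_rF=m^2$.
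\end{lem}

\begin{proof}
The first identity is immediate. For the second, put $\by=\bb+\sqrt r\bx$ and $\mu_j=\av{(\by\by^*)^j}=\av{(\by^*\by)^j}$. The only nonzero cumulant with first entry $\bx$ and all other entries in $\{\by,\by^*\}$ is $k_2(\bx,\by^*)=\sqrt r$. So in the expansion of $\av{\bx\by^*(\by\by^*)^n}$, the letter $\bx$ must be paired with one of the $n+1$ letters $\by^*$. The letters inside and outside this pair are partitioned independently, whence
\[
\av{\bx\by^*(\by\by^*)^n}=\sqrt r\sum_{j=0}^n\mu_j\mu_{n-j}.
\]
Multiplying by $(-1)^n\eta^{-2n-2}$ and summing over $n\geq0$ gives $\av{\bx\by^*(\by\by^*+\eta^2)^{-1}}=\sqrt r\,m^2$. This holds for $\eta>\|\by\|$, and hence for all $\eta>0$ by analyticity. Since $\partial_r(\by\by^*)=r^{-1/2}\re(\bx\by^*)$, we get $\partial_rF=m^2$.
\end{proof}

\subsection{The logarithmic potential}

\begin{prop}\label{prop:var}
We have
$\displaystyle\av{\log|\bb+\sqrt t\bx|^2}=\sup_{s>0}\big\{\av{\log(|\bb|^2+s)}-s/t\big\}$.
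\end{prop}

\begin{proof}
By monotone convergence, $F(t,\eta)$ decreases to the left side as $\eta\downarrow0$. The right side is $S=\sup_{v>0}\{F(0,v)-v^2/t\}$. For a $C^1$ path $y:[0,t]\to(0,\infty)$ from $y(0)=v$ to $y(t)=\eta$, Lemma~\ref{lem:pde} gives
\begin{equation}\label{eq:square}
F(t,\eta)=F(0,v)+\int_0^t\big(m(r,y)+\dot y\big)^2\,\dd r-\int_0^t\dot y^2\,\dd r.
\end{equation}
The straight path yields $F(t,\eta)\ge F(0,v)-(v-\eta)^2/t$ for every $v>0$. Hence $\lim_{\eta\downarrow0}F(t,\eta)\ge S$.

Conversely, solve $\dot y=-m(r,y)$ backwards from $y(t)=\eta$. Since $-2\le\frac{\dd}{\dd r}y^2\le0$, the solution satisfies $\eta^2\le y^2\le\eta^2+2t$, and so it exists on all of $[0,t]$. With $v=y(0)$, equation \eqref{eq:square} and the Cauchy--Schwarz inequality give
\[
F(t,\eta)\le F(0,v)-\frac{(v-\eta)^2}t\le S+\frac{2\eta\sqrt{\eta^2+2t}}t.
\]
Now let $\eta\downarrow0$.
\end{proof}

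\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

From now on Assumption~\ref{assump} is in force, and we write $\cD=\cD_t$.

\subsection{The function \texorpdfstring{$\sigma$}{sigma}}\label{sec:sigma}
Let $\Omega$ be the open set of $(z,s)\in\C\times\R$ for which $|\ba-z|^2+s$ and $|\ba-z|_*^2+s$ are positive and invertible. It contains $(z,s)$ if $s>0$, and it contains $(z,0)$ if $z\notin\spec(\ba)$. On $\Omega$ we have the analytic functions
\[
R=(|\ba-z|^2+s)^{-1},\qquad R_*=(|\ba-z|_*^2+s)^{-1},\qquad L=\av{\log(|\ba-z|^2+s)}.
\]
The traces $\av{R^2}$ and $\av{R_*R}=\av{R^{1/2}R_*R^{1/2}}$ are strictly positive, and
\begin{equation}\label{eq:L}
\partial_sL=\av R,\qquad\partial_s^2L=-\av{R^2},\qquad\partial_{\bar z}\partial_zL=s\av{R_*R}.
\end{equation}
To check the last identity, put $\bb=\ba-z$. Then $\partial_zL=-\av{\bb^*R}$ and $\partial_{\bar z}R=R\bb R$, so $\partial_{\bar z}\partial_zL=\av{(1-\bb^*R\bb)R}$. Finally, $\bb^*R=R_*\bb^*$ gives $1-\bb^*R\bb=sR_*$.

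Off the spectrum, and in particular near each point of $\C\setminus\cD$, the function $f=\partial_sL(\cdot,0)$ is analytic. Differentiating the last identity of \eqref{eq:L} at $s=0$ gives
\begin{equation}\label{eq:subh}
\Delta f(z)=4\av{|\ba-z|^{-2}|\ba-z|_*^{-2}}>0,\qquad z\notin\spec(\ba).
\end{equation}
The set $\cD$ is open because $f$ is a supremum of continuous functions. It is bounded because $f(z)\le(|z|-\|\ba\|)^{-2}$ for $|z|>\|\ba\|$. By continuity $f=1/t$ on $\partial\cD$, and by \eqref{eq:subh} no point of $\{f=1/t\}$ is a local maximum of $f$. Therefore
\begin{equation}\label{eq:boundary}
\partial\cD=\{f=1/t\}.
\end{equation}
This set has Lebesgue measure zero, as it is locally the zero set of a nonconstant analytic function.

\begin{lem}\label{lem:sigma}
There are an open set $W\supset\overline\cD$ and an analytic function $\sigma:W\to\R$ such that
\begin{equation}\label{eq:sigma}
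(z,\sigma(z))\in\Omega,\qquad\partial_sL(z,\sigma(z))=1/t.
\end{equation}
The function $\sigma$ has the same sign as $f-1/t$. On $W\setminus\spec(\ba)$,
\begin{equation}\label{eq:factor}
\sigma(z)=\frac{f(z)-1/t}{\av{R(z,0)R(z,\sigma(z))}}.
\end{equation}
\end{lem}

\begin{proof}
For fixed $z$, the function $s\mapsto\partial_sL=\av R$ is defined on a half-line and is strictly decreasing. It tends to $f(z)$ as $s\downarrow0$ and to $0$ as $s\to\infty$. So \eqref{eq:sigma} has at most one solution, and that solution has the sign of $f(z)-1/t$. Let $W$ be the set where it exists. Then $\cD\subset W$ by the intermediate value theorem, and $\partial\cD\subset W$ because $\sigma=0$ is a solution there. Since $\partial_s^2L\ne0$, the analytic implicit function theorem shows that $W$ is open and $\sigma$ is analytic. Finally, \eqref{eq:factor} is the trace of the identity $R(z,0)-R(z,\sigma)=\sigma R(z,0)R(z,\sigma)$.
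\end{proof}

\subsection{The density}

\begin{prop}\label{prop:density}
The measure $\rho_{\ba+\sqrt t\bx}$ has the density $\rho=\one_{\overline\cD}\,g$, where $g$ is the analytic function
\begin{equation}\label{eq:density}
g=\frac{\av{R_*R}}{\pi}\,\sigma+\frac{\av{R^2}}{4\pi}\,|\nabla\sigma|^2
\end{equation}
on $W$. Here $R$ and $R_*$ are evaluated at $(z,\sigma(z))$.
\end{prop}

\begin{proof}
Let $\sigma_+$ be $\sigma$ on $\cD$ and $0$ elsewhere. It equals $\max(\sigma,0)$ on $W$ and vanishes on $\C\setminus\overline\cD$, so it is locally Lipschitz on $\C$. By Assumption~\ref{assump}, $(z,\sigma_+(z))\in\Omega$ for every $z$.

The concave function $s\mapsto L(z,s)-s/t$ is stationary at $\sigma(z)>0$ if $z\in\cD$, and it decreases on $[0,\infty)$ if $z\notin\cD$. Hence Proposition~\ref{prop:var}, with $\bb=\ba-z$, gives
\[
U(z):=\av{\log|\ba+\sqrt t\bx-z|^2}=L(z,\sigma_+(z))-\sigma_+(z)/t.
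\]
The distributional first derivatives of a locally Lipschitz function are its almost everywhere derivatives. So we may differentiate $U$ by the chain rule off the null set $\partial\cD$. The term $(\partial_sL-1/t)\,\partial_z\sigma_+$ drops out, since its first factor vanishes in $\cD$ and its second vanishes outside $\overline\cD$. Thus
\[
\partial_zU=(\partial_zL)(z,\sigma_+(z)).
\]
The right side is again locally Lipschitz, so we may differentiate once more. By \eqref{eq:L}, as distributions,
\[
\partial_{\bar z}\partial_zU=\sigma_+\av{R_*R}+(\partial_s\partial_zL)\,\partial_{\bar z}\sigma_+,
\]
with the coefficients evaluated at $(z,\sigma_+(z))$. Both terms vanish outside $\overline\cD$. In $\cD$, differentiating \eqref{eq:sigma} gives $\partial_s\partial_zL=\av{R^2}\,\partial_z\sigma$. Since $\rho_{\ba+\sqrt t\bx}=\pi^{-1}\partial_{\bar z}\partial_zU$, this proves the claim.
\end{proof}

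\subsection{Conclusion}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Part (i) follows from \eqref{eq:boundary} and Proposition~\ref{prop:density}.

Both terms of \eqref{eq:density} are nonnegative on $\overline\cD$, and the first is positive on $\cD$. So the continuous function $g$ has a positive minimum on every compact subset of $\cD$. This is the main assertion of (ii).

Now fix $z\in\partial\cD$ and write $w=z+u$. Since $\sigma(z)=0$, the traces $\av{R^2}$ and $\av{R_*R}$ at $(w,\sigma(w))$ are $\alpha+O(|u|)$ and $\beta+O(|u|)$. By \eqref{eq:factor}, near $z$ we have
\begin{equation}\label{eq:h}
\sigma=h\cdot(f-1/t),\qquad h\text{ analytic},\quad h(z)=1/\alpha.
\end{equation}
In particular $\nabla\sigma(z)=\nabla f(z)/\alpha$, and so $g(z)=|\nabla f(z)|^2/(4\pi\alpha)$. As $g$ is analytic, (iii) follows. We also see that $g>0$ on $\overline\cD\setminus\cC_t$, which gives the last sentence of (ii) by compactness.

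Suppose next that $z\in\cC_t$. Then $\Tr H=4\beta>0$ by \eqref{eq:subh}. By \eqref{eq:h} and Taylor's formula,
\begin{equation}\label{eq:taylor}
\sigma(w)=\frac{u\cdot Hu}{2\alpha}+O(|u|^3),\qquad\nabla\sigma(w)=\frac{Hu}\alpha+O(|u|^2).
\end{equation}
Inserting this into \eqref{eq:density} gives \eqref{eq:quad}, and hence \eqref{eq:upper}.

For the lower bound, let $\lambda>0$ be the least modulus of a nonzero eigenvalue of $H$. For $u\in\cS(z,\kappa)$ we have $|Hu|\ge\lambda|u-Pu|\ge\lambda\sqrt\kappa\,|u|$. If $\delta_2=\delta_2(\ba,z)$ is small and $|u|<\delta_2\sqrt\kappa$, then \eqref{eq:taylor} gives $|\nabla\sigma(w)|\ge\lambda\sqrt\kappa\,|u|/(2\alpha)$, and also $\av{R^2}\ge\alpha/2$. Dropping the first term of \eqref{eq:density}, which is nonnegative on $\overline\cD$, we obtain \eqref{eq:lower} with $c_2=\lambda^2/(32\pi\alpha)$.

Finally, if $z$ is isolated in $\cC_t$, decrease $\delta_2$ so that no other point of $\cC_t$ satisfies $|u|\le\delta_2$. Then $g$ has a positive minimum on the compact set $\{w\in\overline\cD:\delta_2\sqrt\kappa\le|u|\le\delta_2\}$. This gives the last assertion of (iv).
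\end{proof}

\end{document}
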